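\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Deninger's problem on the Fuglede--Kadison determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deninger asked whether an element of an integral group ring which is
invertible in $\ell^1$, but not in the group ring, must have
Fuglede--Kadison determinant greater than one. We show that the answer
is no, even for hyperbolic groups, and that it is yes for every
left-orderable group.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Kronecker implies that an integer Laurent
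polynomial of Mahler measure one either vanishes somewhere on the unit
circle, or is a monomial with coefficient $\pm 1$. By Wiener's lemma,
this says that an element of $\Z[\Z]$ which is invertible in
$\ell^1(\Z)$ is either a unit of $\Z[\Z]$, or has Mahler measure greater
than one. For a general countable group $\Gamma$, the role of the Mahler
measure is played by the Fuglede--Kadison determinant $\Delta$ of the
group von Neumann algebra $\N(\Gamma)$. In \cite[Question 26]{D},
Deninger posed the following question, now known as
{\em Deninger's problem}:

\medskip

{\em If $f \in \Z\Gamma$ is invertible in $\ell^1(\Gamma)$, but has no
left inverse in $\Z\Gamma$, must $\Delta(f) > 1$?}

\medskip

The question has a dynamical meaning. Its two hypotheses say that the
action of $\Gamma$ on the Pontryagin dual of $\Z\Gamma/\Z\Gamma f$ is
expansive and nontrivial \cite{DS}, and $\log \Delta(f)$ is the expected
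value of the entropy of this action. A positive answer was obtained by
Deninger and Schmidt for residually finite amenable groups \cite{DS}, by
Chung and Li for amenable groups \cite{CL}, and by Kerr and Li for
residually finite groups \cite{KL}. Hayes \cite{H} extended these results
to all sofic groups, and to matrices which are only assumed invertible
over $\N(\Gamma)$. All of these arguments use entropy, and hence finite
approximations of the group.

Two recent theorems show how badly such approximations can fail. We
state them in the form in which they will be used.
\begin{itemize}
\item [(LM)] For every prime $p$ there are a torsion-free hyperbolic
group $H$, a field $k$ of characteristic $p$, and $a, b \in kH$ with
$ab = 1 \neq ba$. This is due to Lee and Miasnikov
\cite[Theorem C(2)]{LM}; the first counterexamples to Kaplansky's direct
finiteness conjecture, in characteristic two, are due to OpenAI.
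\item [(O)] There are a finitely generated group $G$, and a square matrix
over $\Z G$ which is invertible over $\Q G$, and whose determinant lies
strictly between $0$ and $1$. This is OpenAI's counterexample \cite{O} to
L\"uck's determinant conjecture.
\end{itemize}
The second is the closest earlier result to ours. It concerns matrices,
whereas Deninger's problem concerns single elements. The distinction
matters, since for single elements we shall obtain a positive answer for
a large class of groups with no appeal to finite approximations.

We will prove the following:

\begin{theorem} \label{main}
\begin{itemize}
\item [(a)] For every prime $p$ there are a hyperbolic group $\Gamma$, and
an element $f \in \Z\Gamma$ which is invertible in $\Q\Gamma$, such that
$$p f^{-1} \in \Z\Gamma , \qquad f^{-1} \notin \Z\Gamma , \qquad
\Delta(f) = 1 .$$
In particular, Deninger's problem has a negative answer.
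\item [(b)] There is a finitely generated group $\Gamma$ for which the
determinants of those $f \in \Z\Gamma$ that are invertible in $\Q\Gamma$,
but not in $\Z\Gamma$, are dense in $(0,\infty)$.
\item [(c)] Deninger's problem has a positive answer for every
left-orderable group $\Gamma$. More precisely, if the support of
$f \in \Z\Gamma$ has at least two points, and $\xi f = 1$ for some
$\xi \in \ell^2(\Gamma)$, then
\begin{equation} \label{sharp}
\frac{1}{\Delta(f)^2} \; \leq \; 1 -
\frac{\Vert \xi \Vert_{\ell^\infty}^2}{\Vert \xi \Vert_{2}^2} \; < \; 1 .
\end{equation}
\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in Section 3. They take (LM) and (O),
respectively, as their starting points, and the remaining steps are
elementary. Part (b) is a quick deduction from (O). For (a) we turn a
one-sided inverse modulo $p$ into an integral element whose determinant
can be computed exactly. We claim no novelty for the general principle
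that determinants can detect a failure of finiteness in positive
characteristic. Part (c) is independent of (LM) and (O). It is proved in
Section 4, by applying factorization in noncommutative $H^\infty$ at each
of the two ends of the support of $f$. Equality holds in (\ref{sharp})
for $f = n - t \in \Z[t,t^{-1}]$, for every integer $n \geq 2$.

We close this section by fixing notation. All groups are countable. We
regard $\C\Gamma \subset \ell^1(\Gamma) \subset \N(\Gamma) \subset
\ell^2(\Gamma)$, and write $\tau$ for the canonical trace. The coefficient
of $x \in \ell^2(\Gamma)$ at $g$ is $x(g) = \tau(g^{-1}x)$, and
$\Vert x \Vert_{\ell^\infty} = \sup_g |x(g)|$. Matrix algebras over
$\N(\Gamma)$ carry the normalized trace. A matrix over $\Q\Gamma$ is
{\em integral} if its entries lie in $\Z\Gamma$. A ring $R$ is
{\em stably finite} if $ab = 1$ implies $ba = 1$ in $M_n(R)$, for all $n$.

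\section{The determinant}

Let $M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. The determinant of $x \in M$ is
$$\Delta(x) \; = \; \lim_{\epsilon \downarrow 0} \;
\exp \Big( \frac{1}{2} \, \tau(\log(x^*x + \epsilon 1)) \Big) .$$
We recall from \cite{FK} and \cite[Section 4.3]{A} that $\Delta$ is
multiplicative on $M$, that $\Delta(x^*) = \Delta(x)$, that
$\Delta(\lambda 1) = |\lambda|$, and that $\Delta$ is norm continuous on
the invertible elements. Also, $\Delta(x) \leq \Vert x \Vert_2$ by the
concavity of the logarithm, and
$\Delta(x^*x + \epsilon 1) \to \Delta(x)^2$ as $\epsilon \downarrow 0$.
The following fact is well known.

\begin{lemma} \label{unip}
If $x \in M$ and $x^2 = 0$, then $\Delta(1+x) = 1$.
\end{lemma}

\begin{proof}
Let $q$ be the range projection of $x$, so that $qx = x$ and $xq = 0$.
For $t > 0$, conjugation by $tq + (1-q)$ carries $1+x$ to $1+tx$. Hence
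$\Delta(1+x) = \Delta(1+tx)$, and the right side tends to $1$ as
$t \to 0$.
\end{proof}

To pass from matrices to single elements we use the standard matrix
units of a finite wreath product. It will be important that their
denominators involve only one prime, which we are free to choose.

\begin{proposition} \label{theta}
Let $m \geq 1$ and let $\ell$ be a prime. There are a finite group $Q$, a
power $N > 1$ of $\ell$, and a number $\alpha > 0$, with the following
property. For every group $G$, setting $\Gamma = G \times Q$, there is a
unital multiplicative map $\theta : M_m(\Q G) \to \Q\Gamma$ such that:
\begin{itemize}
\item [(a)] $\Delta(\theta(X)) = \Delta(X)^\alpha$ for all
$X \in GL_m(\Q G)$,
\item [(b)] if $r \in \Q$ and $r(X-1)/N$ is integral, then
$r(\theta(X) - 1) \in \Z\Gamma$,
\item [(c)] if $\theta(X) \in \Z\Gamma$, then $NX$ is integral,
\item [(d)] $\theta(X)$ has augmentation $1$, for all $X$.
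\end{itemize}
\end{proposition}

\begin{proof}
Choose a power $d$ of $\ell$ with $d \geq \max(m,2)$. Let
$Q = (\Z/\ell) \wr (\Z/d)$ and $N = \ell^d$. Write
$c_0, \ldots, c_{d-1}$ for the generators of the base group, and $t$ for
the generator of $\Z/d$, so that $t c_i t^{-1} = c_{i+1}$, indices being
read modulo $d$. The elements $q_i = \ell^{-1} \sum_{k=0}^{\ell-1} c_i^k$
are commuting projections. Set
$$e = (1-q_0) \, q_1 \cdots q_{d-1} , \qquad e_{ij} = t^i e t^{-j}
\quad (0 \leq i,j < m) .$$
The projections $t^i e t^{-i}$, for $0 \leq i < d$, are mutually
orthogonal. Hence $e_{ij} e_{kl} = \delta_{jk} e_{il}$ and
$e_{ij}^* = e_{ji}$. Moreover $N e_{ij} \in \Z Q$, the augmentation of
$e_{ij}$ is zero, and $\tau(e_{ij}) = \delta_{ij} \tau(e)$. Note also that
$e(c_0) = -1/N$.

The map $\iota(X) = \sum_{i,j} X_{ij} e_{ij}$ is a $*$-homomorphism from
$M_m(\N(G))$ to $\N(\Gamma)$, and $\tau \circ \iota = \alpha \tau$, where
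$\alpha = m \tau(e) > 0$. Define
$$\theta(X) \; = \; 1 + \iota(X-1) \; = \; (1 - \iota(1)) + \iota(X) .$$
Then $\theta$ is unital and multiplicative, and (b) and (d) are clear. If
$X$ is invertible then
$\log(\theta(X)^*\theta(X)) = \iota(\log(X^*X))$, which gives (a).
Finally,
$$e_{0i} \, \theta(X) \, e_{j0} \; = \; X_{ij} \, e .$$
If $\theta(X) \in \Z\Gamma$, the left side lies in $N^{-2}\Z\Gamma$. The
coefficient of the right side at $(g,c_0)$ is $-X_{ij}(g)/N$. This
proves (c).
\end{proof}

\section{Consequences of the failure of finiteness}

\begin{lemma} \label{prime}
Let $k$ be a field of characteristic $p$, and suppose that
$a, b \in kH$ satisfy $ab = 1 \neq ba$. Then $\F_p H$ is not stably
finite.
\end{lemma}

\begin{proof}
Let $\lambda$ be a nonzero coefficient of $1 - ba$. Let $R$ be the subring
of $k$ generated by $\lambda^{-1}$ and the coefficients of $a$ and $b$. By
the Nullstellensatz, the quotient of $R$ by a maximal ideal is a finite
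field $k'$, and $\lambda$ has nonzero image there. Thus $ab = 1 \neq ba$
persists in $k'H$. Since $k'$ embeds unitally in $M_n(\F_p)$ for
$n = [k' : \F_p]$, the ring $k'H$ embeds unitally in $M_n(\F_p H)$.
\end{proof}

Our examples arise from an invertible integral matrix by a change of
basis which preserves its integrality, but not that of its inverse. The
next result says exactly when this can happen. The product of elementary
matrices used in its proof is the usual one from Whitehead's lemma (see
\cite{M}).

\begin{theorem} \label{equiv}
Let $H$ be a group and $p$ a prime. The following are equivalent:
\begin{itemize}
\item [(a)] $\F_p H$ is not stably finite.
\item [(b)] There are $m \geq 1$, $W \in GL_m(\Z H)$, and a diagonal
matrix $D$ whose diagonal entries are powers of $p$, such that $DWD^{-1}$
is integral and $DW^{-1}D^{-1}$ is not.
\item [(c)] There is an $m$ such that, for every positive integer $N$
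prime to $p$, one can find $W$ and $D$ as in {\rm (b)} for which
$W \equiv 1 \pmod N$, $\Delta(W) = 1$, and each diagonal entry of $D$ is
$1$ or $p$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (c) \ There are $n \geq 1$ and $a, b \in M_n(\Z H)$ with
$ab \equiv 1$ and $ba \not\equiv 1$ modulo $p$. Let $m = 2n$. For
$r \in M_n(\Z H)$ put
$$x(r) = \begin{pmatrix} 1 & r \\ 0 & 1 \end{pmatrix} , \qquad
y(r) = \begin{pmatrix} 1 & 0 \\ r & 1 \end{pmatrix} ,$$
and for an integer $\kappa$ let
$$W_\kappa \; = \; x(\kappa b) \, y(-\kappa a) \, x(\kappa b) \,
x(-\kappa) \, y(\kappa) \, x(-\kappa) \; \in \; GL_m(\Z H) .$$
By Lemma \ref{unip}, $\Delta(W_\kappa) = 1$. Multiplying out, we find that
\begin{equation} \label{W1}
W_1 = \begin{pmatrix} 2b - bab & ba - 1 \\ 1 - ab & a \end{pmatrix} ,
\qquad
W_1^{-1} = \begin{pmatrix} a & 1 - ab \\ ba - 1 & 2b - bab \end{pmatrix} .
\end{equation}
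Given $N$ prime to $p$, choose $\kappa$ with $\kappa \equiv 1 \pmod p$ and
$\kappa \equiv 0 \pmod N$, and let $W = W_\kappa$. Then
$W \equiv 1 \pmod N$, and $W^{\pm 1} \equiv W_1^{\pm 1} \pmod p$. By
(\ref{W1}), the lower left block of $W$ is divisible by $p$, and that of
$W^{-1}$ is not. Let $D = {\rm diag}(p 1_n, 1_n)$. Conjugation by $D$
fixes the diagonal blocks, multiplies the upper right block by $p$, and
divides the lower left block by $p$. This gives (c).

That (c) $\Rightarrow$ (b) is trivial.

(b) $\Rightarrow$ (a) \ Suppose that $\F_p H$ is stably finite. Let $W$
and $D$ be as in (b), and set $U = DWD^{-1}$. Arrange the diagonal entries
of $D$ in decreasing order, and collect equal entries into blocks. Since
$U$ and $W$ are both integral, modulo $p$ the matrix $W$ is block upper
triangular, $U$ is block lower triangular, and they have the same diagonal
blocks.

Over a stably finite ring, an invertible block upper triangular matrix has
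invertible diagonal blocks. Indeed, suppose that
$\left(\begin{smallmatrix} A' & B' \\ E & C' \end{smallmatrix}\right)
\left(\begin{smallmatrix} A & B \\ 0 & C \end{smallmatrix}\right) = 1$.
Then $A'A = 1$, so that $A$ is invertible. Now $EA = 0$ forces $E = 0$, so
that $C'C = 1$ and $C$ is invertible. The general case follows by
induction on the number of blocks.

It follows that $U$ is invertible modulo $p$. Let $r \geq 0$ be least such
that $V = p^r U^{-1}$ is integral. By (b) we have $r \geq 1$. Then
$UV \equiv 0$ and $V \not\equiv 0$ modulo $p$, which is a contradiction.
\end{proof}

\begin{corollary} \label{one}
If $\F_p H$ is not stably finite, then there are a finite group $Q$ of
order prime to $p$, and an element $f \in \Z[H \times Q]$ which is
invertible in $\Q[H \times Q]$, such that $\Delta(f) = 1$ and $pf^{-1}$
is integral, but $f^{-1}$ is not.
\end{corollary}

\begin{proof}
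Let $m$ be as in Theorem \ref{equiv} (c). Choose a prime $\ell \neq p$,
and let $Q$, $N$ and $\theta$ be as in Proposition \ref{theta}, for these
$m$ and $\ell$. The group $Q$ constructed there is an $\ell$-group. Next
choose $W$ and $D$ as in Theorem \ref{equiv} (c), for this $N$. Set
$$U = DWD^{-1} , \qquad f = \theta(U) .$$
Then $f$ is invertible in $\Q[H \times Q]$, with
$f^{-1} = \theta(U^{-1})$, and
$\Delta(f) = \Delta(U)^\alpha = \Delta(W)^\alpha = 1$.

Both $(W^{\pm 1} - 1)/N$ are integral, and the diagonal entries of $D$ are
$1$ or $p$. Hence both $p(U^{\pm 1} - 1)/N$ are integral. Since $U - 1$ is
integral too, and $p$ is prime to $N$, it follows that $(U-1)/N$ is
integral. By Proposition \ref{theta} (b), $f$ and $pf^{-1}$ are integral.

If $f^{-1}$ were integral, then so would be $NU^{-1}$, by Proposition
\ref{theta} (c). As $pU^{-1}$ is integral, this would make $U^{-1}$
integral, contrary to the choice of $W$ and $D$.
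\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main} (a)} and {\rm (b)}]
(a) \ Let $H$ be the group in (LM). By Lemma \ref{prime}, Corollary
\ref{one} applies to $H$. The group $\Gamma = H \times Q$ contains $H$
with finite index, and so is hyperbolic. The element $f$ is invertible in
$\ell^1(\Gamma)$, since $f^{-1}$ is finitely supported. A left inverse of
$f$ in $\Z\Gamma$ would have to equal $f^{-1}$, so there is none.

(b) \ Let $A \in M_m(\Z G)$ be the matrix in (O), and let
$\delta = \Delta(A) \in (0,1)$. Apply Proposition \ref{theta} with any
prime $\ell$, and let $\Gamma = G \times Q$. For positive integers $j$ and
$k$, set
$$f_{j,k} \; = \; jN \, \theta(A^k) .$$
This element is invertible in $\Q\Gamma$. It lies in $\Z\Gamma$, by
Proposition \ref{theta} (b) with $r = N$. Its augmentation is $jN > 1$, so
it has no one-sided inverse in $\Z\Gamma$. Finally,
$\Delta(f_{j,k}) = jN\delta^{\alpha k}$. These numbers are dense in
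$(0,\infty)$, because $\delta^{\alpha k} \to 0$.
\end{proof}

{\bf Remark.} The counterexample may be taken to be a positive operator.
If $f$ is as in Theorem \ref{main} (a), then $f^*f$ is integral, is
invertible in $\Q\Gamma$, and has determinant one. If it had a left
inverse $g \in \Z\Gamma$, then $gf^*$ would be a left inverse of $f$.

Note too that the matrix $U$ in the proof of Corollary \ref{one} is a
counterexample to the matrix form of Deninger's problem over the
torsion-free hyperbolic group $H$ itself.

\section{Ordered groups}

Throughout this section, $K$ is a subgroup of $\Gamma$, and the coset
space $\Gamma/K$ carries a total order which is invariant under left
translation. Thus $\Gamma$ is left-orderable exactly when we may take
$K = \{1\}$. Set
$$P = \{ g \in \Gamma : gK \geq K \} .$$
Then $P$ is a semigroup, $P \cup P^{-1} = \Gamma$, and
$P \cap P^{-1} = K$. Also, a product of two elements of $P$ lies in $K$
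only if both factors do.

Let $\mathcal A$ be the weak* closed span of $P$ in $\N(\Gamma)$, and let
$\Phi$ be the trace preserving conditional expectation onto $\N(K)$. The
elements of $\mathcal A$ are supported in $P$. The properties of $P$ just
listed show that $\mathcal A$ is an algebra, that
$\mathcal A \cap \mathcal A^* = \N(K)$, that $\Phi$ is multiplicative on
$\mathcal A$, and that $\mathcal A + \mathcal A^*$ is weak* dense in
$\N(\Gamma)$. That is, $\mathcal A$ is a finite subdiagonal algebra in the
sense of Arveson \cite{A}, who considered such examples for bi-ordered
groups. We need two facts about these algebras:
\begin{itemize}
\item {\em Factorization}: every positive invertible element of
$\N(\Gamma)$ has the form $k^*k$, with $k, k^{-1} \in \mathcal A$.
\item {\em Jensen's formula}: $\Delta(\Phi(k)) = \Delta(k)$ whenever
$k, k^{-1} \in \mathcal A$.
\end{itemize}
The first is due to Arveson \cite{A}, in combination with Exel's
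maximality theorem \cite{E}, and the second to Labuschagne \cite{L}. In the
form stated here, both are contained in \cite[Theorem 1.1 and Proposition
3.1]{BL}. They yield the following version of the Szeg\"o extremal
estimate.

\begin{lemma} \label{szego}
Let $x \in \mathcal A$ and $\epsilon > 0$. There is an $h \in \mathcal A$
with
$$\Vert 1 - xh \Vert_2^2 \; \leq \; 1 -
\frac{\Delta(\Phi(x))^2}{\Delta(x^*x + \epsilon 1)} .$$
In particular, $\Delta(\Phi(x)) \leq \Delta(x)$.
\end{lemma}

\begin{proof}
Write $x^*x + \epsilon 1 = k^*k$ with $k, k^{-1} \in \mathcal A$. Then
$w = xk^{-1}$ is a contraction in $\mathcal A$. Let
$d = \Phi(w) = \Phi(x)\Phi(k)^{-1}$. By Jensen's formula,
$$\Vert d \Vert_2^2 \; \geq \; \Delta(d)^2 \; = \;
\frac{\Delta(\Phi(x))^2}{\Delta(k)^2} \; = \;
\frac{\Delta(\Phi(x))^2}{\Delta(x^*x + \epsilon 1)} .$$
Since $d^* \in \N(K) \subset \mathcal A$, the element $h = k^{-1}d^*$ lies
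in $\mathcal A$, and $xh = wd^*$. We have
$\tau(wd^*) = \tau(\Phi(w)d^*) = \Vert d \Vert_2^2$, and
$\Vert wd^* \Vert_2 \leq \Vert d \Vert_2$. Therefore
$$\Vert 1 - xh \Vert_2^2 \; = \; 1 - 2\Vert d \Vert_2^2 +
\Vert wd^* \Vert_2^2 \; \leq \; 1 - \Vert d \Vert_2^2 .$$
This is the first assertion. The second follows by letting
$\epsilon \downarrow 0$, since the left side is nonnegative.
\end{proof}

Now let $f$ be a nonzero element of $\C\Gamma$. Let $sK$ and $tK$ be the
least and the greatest of the cosets which meet the support of $f$. We call
$$f_- = \Phi(s^{-1}f) , \qquad f_+ = \Phi(t^{-1}f)$$
the {\em extreme coefficients} of $f$. They are nonzero elements of
$\C K$, and their determinants do not depend on the choice of $s$ and $t$.
Since $s^{-1}f \in \mathcal A$, Lemma \ref{szego} gives
$\Delta(f_-) \leq \Delta(f)$. Reversing the order gives
$\Delta(f_+) \leq \Delta(f)$. (For $K = \{1\}$, these inequalities
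strengthen Linnell's theorem \cite{Li} that $f$ is injective on
$\ell^2(\Gamma)$.) The next theorem shows that a square summable inverse
prevents both of them from being equalities, unless $sK = tK$ or
$\Delta(f) = 0$.

\begin{theorem} \label{ends}
Suppose that the support of $f \in \C\Gamma$ meets at least two cosets in
$\Gamma/K$, and that $\xi f = 1$ for some $\xi \in \ell^2(\Gamma)$. Then
$$\min\{ \Delta(f_-), \Delta(f_+) \}^2 \; \leq \; \Big( 1 -
\frac{\Vert \xi \Vert_{\ell^\infty}^2}{\Vert \xi \Vert_2^2} \Big) \,
\Delta(f)^2 .$$
\end{theorem}

\begin{proof}
Write $\mu$ for the minimum on the left, and fix $\epsilon > 0$. Apply
Lemma \ref{szego} to $x = s^{-1}f$, noting that $x^*x = f^*f$. We obtain
$h \in \mathcal A$ with
$$\Vert 1 - xh \Vert_2^2 \; \leq \; \beta , \qquad \textrm{where} \quad
\beta = 1 - \frac{\mu^2}{\Delta(f^*f + \epsilon 1)} .$$
Since $\xi s x = 1$, we have
\begin{equation} \label{key}
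\xi s - h \; = \; \xi s \, (1 - xh) .
\end{equation}
Let $g \in \Gamma$ satisfy $gsK < K$. Then $gs \notin P$, so that
$h(gs) = 0$. Taking the coefficient of (\ref{key}) at $gs$, and using the
Cauchy--Schwarz inequality, we find that
\begin{equation} \label{coef}
|\xi(g)|^2 \; \leq \; \Vert \xi \Vert_2^2 \, \Vert 1 - xh \Vert_2^2 \;
\leq \; \beta \, \Vert \xi \Vert_2^2 .
\end{equation}
The same argument, applied to $t^{-1}f$ and the reversed order, shows that
$|\xi(g)|^2 \leq \beta \Vert \xi \Vert_2^2$ whenever $gtK > K$.

By hypothesis $sK < tK$, and so $gsK < gtK$ for every $g \in \Gamma$.
Hence every $g$ satisfies at least one of the conditions $gsK < K$ and
$gtK > K$. We conclude that
$\Vert \xi \Vert_{\ell^\infty}^2 \leq \beta \Vert \xi \Vert_2^2$. That is,
$$\mu^2 \; \leq \; \Big( 1 -
\frac{\Vert \xi \Vert_{\ell^\infty}^2}{\Vert \xi \Vert_2^2} \Big) \,
\Delta(f^*f + \epsilon 1) .$$
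Now let $\epsilon \downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main} (c)}]
Take $K = \{1\}$. The extreme coefficients of $f \in \Z\Gamma$ are then
nonzero integers, so (\ref{sharp}) follows from Theorem \ref{ends}. This
answers Deninger's question when the support of $f$ has at least two
points. If instead $f = ng$, with $n$ a nonzero integer and
$g \in \Gamma$, then $\Delta(f) = |n|$, and $f$ is a unit of $\Z\Gamma$
when $|n| = 1$.
\end{proof}

Allowing $K$ to be nontrivial gives a permanence result.

\begin{corollary} \label{perm}
Suppose that Deninger's problem has a positive answer for $K$, and that
$\Delta(a) \geq 1$ for every nonzero $a \in \Z K$. Then $\Gamma$ has both
of these properties.
\end{corollary}

\begin{proof}
If $f \in \Z\Gamma$ is nonzero, then $\Delta(f) \geq \Delta(f_-) \geq 1$.
Suppose that $f$ has an inverse $\xi \in \ell^1(\Gamma)$, and that
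$\Delta(f) = 1$. By Theorem \ref{ends}, $f$ is supported in a single coset
$sK$, so that $f = sf_-$ and $\Delta(f_-) = 1$. The restriction
$\Phi(\xi s)$ of $\xi s$ to $K$ is an inverse for $f_-$ in $\ell^1(K)$. By
hypothesis, this inverse lies in $\Z K$. Hence $f$ is a unit of
$\Z\Gamma$.
\end{proof}

{\bf Remark.} Let $K$ be a sofic group such that every nonzero element of
$\Z K$ is injective on $\ell^2(K)$. Then $K$ satisfies the first hypothesis
of Corollary \ref{perm} by \cite{H}, and the second because sofic groups
satisfy the determinant conjecture \cite{ES}. By \cite[Theorem A]{BMM},
this applies to every residually finite torsion-free hyperbolic group.
Thus Deninger's problem has a positive answer for every extension with
such a kernel and with left-orderable quotient.

\medskip

{\bf Closing Remark.} Our single-element counterexamples use a finite
direct factor, and we do not know of one over a torsion-free group. Nor do
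we know whether Theorem \ref{main} (c) has an analogue for matrices. By
Theorem \ref{equiv}, a positive answer to the matrix form of Deninger's
problem for left-orderable groups would imply that $\F_p\Gamma$ is stably
finite, for every such group $\Gamma$ and every prime $p$.

\begin{thebibliography}{99}

\bibitem{A} W. B. Arveson, {\em Analyticity in operator algebras}, Amer.
J. Math. {\bf 89} (1967), 578--642.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, {\em Characterizations
of noncommutative $H^\infty$}, Integral Equations Operator Theory {\bf 56}
(2006), 301--321.

\bibitem{BMM} E. I. Bunina, A. Miasnikov and K. Muliarchyk, {\em The strong
Atiyah conjecture for torsion-free subgroups of hyperbolic groups},
arXiv:2612.29630.

\bibitem{CL} N.-P. Chung and H. Li, {\em Homoclinic groups, IE groups, and
expansive algebraic actions}, Invent. Math. {\bf 199} (2015), 805--858.

\bibitem{D} C. Deninger, {\em Mahler measures and Fuglede--Kadison
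determinants}, M\"unster J. Math. {\bf 2} (2009), 45--63; arXiv:0905.0604.

\bibitem{DS} C. Deninger and K. Schmidt, {\em Expansive algebraic actions
of discrete residually finite amenable groups and their entropy}, Ergodic
Theory Dynam. Systems {\bf 27} (2007), 769--786.

\bibitem{ES} G. Elek and E. Szab\'o, {\em Hyperlinearity, essentially free
actions and $L^2$-invariants. The sofic property}, Math. Ann. {\bf 332}
(2005), 421--441.

\bibitem{E} R. Exel, {\em Maximal subdiagonal algebras}, Amer. J. Math.
{\bf 110} (1988), 775--782.

\bibitem{FK} B. Fuglede and R. V. Kadison, {\em Determinant theory in
finite factors}, Ann. of Math. {\bf 55} (1952), 520--530.

\bibitem{H} B. Hayes, {\em Independence tuples and Deninger's problem},
Groups Geom. Dyn. {\bf 11} (2017), 245--289.

\bibitem{KL} D. Kerr and H. Li, {\em Combinatorial independence and sofic
entropy}, Commun. Math. Stat. {\bf 1} (2013), 213--257.

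\bibitem{L} L. E. Labuschagne, {\em A noncommutative Szeg\"o theorem for
subdiagonal subalgebras of von Neumann algebras}, Proc. Amer. Math. Soc.
{\bf 133} (2005), 3643--3646.

\bibitem{LM} W. Lee and A. Miasnikov, {\em Exotic torsion-free hyperbolic
groups from a new model of random groups I: Kaplansky's conjectures,
non-soficity and non-residual finiteness}, arXiv:2612.02155.

\bibitem{Li} P. A. Linnell, {\em Zero divisors and $L^2(G)$}, C. R. Acad.
Sci. Paris S\'er. I Math. {\bf 315} (1992), 49--53.

\bibitem{M} J. Milnor, {\em Introduction to algebraic $K$-theory}, Ann. of
Math. Studies 72, Princeton University Press, 1971.

\bibitem{O} OpenAI, {\em A counterexample to the group-ring determinant
conjecture}, preprint, September 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
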